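\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The Hilbert Property for hyperk\"ahler manifolds\\ with an automorphism of positive entropy}
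\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conjectures of Campana and of Corvaja and Zannier predict that a hyperk\"ahler manifold over a number field has the Hilbert Property over a finite extension, that is, its rational points there are not thin.

We give a criterion, valid in all dimensions, under which a primitive automorphism spreads the Hilbert Property from a subvariety to the ambient variety.

We deduce the prediction for fourfolds of $K3^{[2]}$-type with an automorphism of positive entropy that has no periodic divisors. This covers all those of Picard number two with infinite automorphism group, none of which has a Lagrangian fibration. In higher dimension we reach the same conclusion in the presence of a suitable Lagrangian projective space. For manifolds of $K3^{[m]}$-type no such space is needed if finitely generated extensions are allowed.
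\end{abstract}

\section{Introduction}

Hilbert's Irreducibility Theorem of 1892 says that the rational points of a projective space cannot be accounted for by finitely many covers. A variety $X$ over a field $K$ has the \textit{Hilbert Property} when the same is true of $X(K)$, that is, when $X(K)$ is not thin \cite[Ch.~3]{Serre}.

Corvaja and Zannier \cite{CZ} showed that a smooth projective variety with the Hilbert Property over a number field is algebraically simply connected. They asked whether this condition and the density of rational points are the only obstructions. Campana \cite{Campana} conjectured that rational points are potentially dense whenever the canonical class is trivial. Together (see \cite[Conj.~1.7]{CDJLZ} and the survey \cite{FJ}), the two predict a positive answer to the following question.

\begin{question}\label{Q}
Does every projective hyperk\"ahler manifold over a number field have the Hilbert Property over a finite extension?
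\end{question}

In dimension two the question concerns K3 surfaces. Bogomolov and Tschinkel \cite{BT} proved potential density when the surface has an elliptic fibration or infinitely many automorphisms. Gvirtz-Chen and Mezzedimi \cite{GCM} answered Question \ref{Q} when there are two elliptic fibrations. Gvirtz-Chen, Huang, Ji and Xie have answered it for K3 surfaces with an automorphism of positive entropy (see the account in \cite{Xu}); theirs is the result closest to ours.

In higher dimension most of the work concerns potential density. It is known for the variety of lines of a general cubic fourfold \cite{AVo}, and in the presence of a Lagrangian fibration for the known deformation types \cite{Gong}; see also \cite{Xu} for fourfolds. Question \ref{Q} has a positive answer for generalized Kummer varieties \cite{Kum}, which are birational to quotients of abelian varieties. The manifolds treated here need have neither a fibration nor such a description.

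\smallskip

Let $f$ be an automorphism of a smooth complex projective variety $X$ of dimension at least $2$. A subvariety is \textit{periodic} if some iterate of $f$ maps it to itself. We consider two conditions on $f$.
\begin{itemize}
\item[(P)] No positive iterate of $f$ preserves a rational fibration $X\dashrightarrow X'$ with $0<\dim X'<\dim X$.
\item[(S)] Every cover of $X$ of degree greater than $1$ is ramified over some prime divisor that is not periodic.
\end{itemize}
Condition (P) says that all iterates of $f$ are \textit{primitive}. If there are finitely many periodic prime divisors, (S) says that their complement is algebraically simply connected.

Our first theorem is a general criterion. Here and below, fields are viewed as subfields of $\C$, and (P) and (S) refer to $X_\C$.

\begin{theorem}\label{thm:criterion}
Let $K$ be a finitely generated field of characteristic $0$. Let $X$ be a smooth projective $K$-variety with an automorphism $f$, defined over $K$, that satisfies \textup{(P)} and \textup{(S)}. Let $\varphi:V\to X$ be a morphism from a projective $K$-variety of positive dimension. Assume that:
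\begin{itemize}
\item[(i)] $V$ has the Hilbert Property over $K$;
\item[(ii)] the union of the $f^n(\varphi(V))$, $n\geq 0$, is Zariski-dense in $X$;
\item[(iii)] the degrees $(f^n\circ\varphi)^*A\cdot H^{\dim V-1}$ are unbounded, where $A$ and $H$ are ample on $X$ and $V$ respectively.
\end{itemize}
Then $X$ has the Hilbert Property over $K$.
\end{theorem}

For instance, $V$ may be a single rational curve. Our second theorem applies the criterion to Question \ref{Q}.

\begin{theorem}\label{thm:hk}
Let $K$ be a finitely generated field of characteristic $0$, and let $X$ be a projective hyperk\"ahler manifold of dimension $2m$ over $K$. Let $f$ be an automorphism of $X_{\bar K}$ of positive entropy that satisfies \textup{(S)}, for instance one with no periodic divisors.
\begin{itemize}
\item[(a)] If $K$ is a number field and $X$ is of $K3^{[2]}$-type, then $X$ has the Hilbert Property over a finite extension of $K$.
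\item[(b)] If $X_{\bar K}$ contains a copy of $\PP^m$ whose line class has infinite orbit under $f$, then $X$ has the Hilbert Property over a finite extension of $K$.
\item[(c)] If $X$ is of $K3^{[m]}$-type, then $X$ has the Hilbert Property over a finitely generated extension of $K$.
\end{itemize}
\end{theorem}

In Picard number two, condition (S) is automatic.

\begin{corollary}\label{cor:rho2}
Let $X$ be a projective fourfold of $K3^{[2]}$-type over a number field. Suppose that, geometrically, $X$ has Picard number $2$ and infinitely many automorphisms. Then $X$ has the Hilbert Property over a finite extension.
\end{corollary}

Such manifolds are constructed in \cite{AVe}. Their N\'eron--Severi lattices are anisotropic, so no birational model of them has a Lagrangian fibration. For $m\geq 3$ we do not prove that a finite extension suffices in (c); what is missing is a rational curve over $\bar K$ with dense orbit. Nor do we treat birational maps that are not automorphisms.

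\smallskip

The proof of Theorem \ref{thm:criterion} is geometric. We show that most iterates of a curve do not lift to a given cover, which need not be Galois. As in Bogomolov's work on surfaces \cite{Bog}, we follow the tangent directions of the curves, and we use an argument of Jouanolou \cite{Jou}. The main steps are two averaging lemmas. The first says that most iterates meet a subscheme of codimension two in few points. Matsuzawa \cite{Mat} proved an arithmetic statement of this kind under an inequality between dynamical and arithmetic degrees, which fails in codimension two on hyperk\"ahler manifolds of dimension at least $4$. The second says that lifted curves cannot favour one sheet of a cover over the others.

A proof of the conjectures of Vojta and Bombieri--Lang has recently been announced \cite{OAI}. It should offer another route to Theorem \ref{thm:criterion}, but we make no use of it.

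\smallskip

Section 2 fixes notation and collects some facts on orbits and on nef classes. Theorem \ref{thm:criterion} is proved in Section 3. In Section 4 we find subvarieties with dense orbit in hyperk\"ahler manifolds, and deduce Theorem \ref{thm:hk} and Corollary \ref{cor:rho2}.

\section{Background and notation}

\paragraph{Notation}
Varieties are geometrically integral, and topological terms refer to the Zariski topology. A \textit{cover} of $X$ is a finite surjective morphism $Y\to X$ from a normal variety. The \textit{orbit} of a subset $V$ under an automorphism $f$ is $\bigcup_{n\geq0}f^n(V)$. A closed set $W$ is \textit{invariant} if $f(W)=W$. By noetherianity this follows from $f(W)\subset W$, so the closure of an orbit is invariant.

The \textit{upper density} of $\cN\subset\N$ is $\limsup_{x\to\infty}\#(\cN\cap[0,x])/x$. If it vanishes, $\cN$ has \textit{density zero}. We write $a_n\asymp b_n$ if $a_n/b_n$ lies between two positive constants for large $n$.

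\paragraph{Thin sets}
A subset of $X(K)$ is \textit{thin} if it is contained in
\[
X_0(K)\cup\pi_1(Y_1(K))\cup\dots\cup\pi_r(Y_r(K)),
\]
where $X_0\subsetneq X$ is closed and the $\pi_i:Y_i\to X$ are covers of degree greater than $1$. If $W\to X$ is any finite morphism without rational sections, the image of $W(K)$ is thin. See \cite[Ch.~3]{Serre}.

\paragraph{Orbits}
Let $f$ be an automorphism of a complex projective variety $Z$. We call a subvariety \textit{negligible} if its orbit is not dense, that is, if it lies in a proper invariant closed subset.

\begin{lemma}\label{lem:generic}
Let $V\subset Z$ be a subvariety that is not negligible, and let $\Sigma\subsetneq Z$ be closed. Then $f^n(V)\subset\Sigma$ for only finitely many $n\geq0$.
\end{lemma}
\begin{proof}
Choose $v\in V(\C)$ generic over a countable algebraically closed field of definition of $Z,f,V,\Sigma$. Then $f^n(V)\subset\Sigma$ if and only if $f^n(v)\in\Sigma$. By the dynamical Mordell--Lang theorem for \'etale maps \cite{BGT}, the set of such $n$ is either finite or contains an infinite progression $a+b\N$. In the second case the orbit of $f^a(V)$ lies in $\bigcup_{0\leq i<b}f^i(\Sigma)\neq Z$, and $V$ is negligible.
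\end{proof}

\begin{lemma}\label{lem:point}
Let $X$ and $f$ satisfy \textup{(P)}, and let $V\subset X$ be a subvariety with dense orbit. Suppose that all three are defined over a countable algebraically closed field $k\subset\C$. Then every point of $V(\C)$ that is generic over $k$ has dense orbit.
\end{lemma}
\begin{proof}
Fix an ample line bundle $A$ over $k$. Let $X_e$ be the set of points on whose orbit some nonzero section of $A^{\otimes e}$ vanishes. It is cut out by determinantal conditions, so it is closed and defined over $k$. Also $f(X_e)\subset X_e$.

If a generic point of $V$ lies in $X_e$, then so do $V$ and its orbit, whence $X_e=X$. Thus no point of $X(\C)$ has dense orbit. By \cite[Th\'eor\`eme 4.1]{AC}, $f$ then fixes a non-constant rational function, contrary to (P).
\end{proof}

We shall also need a form of Poincar\'e recurrence.

\begin{lemma}\label{lem:recurrence}
Let $\cN\subset\N$ have positive upper density. One can choose $0=j_1<j_2<\cdots$ successively, each as large as one wishes in terms of its predecessors, so that for every $k$ there are infinitely many $n$ with $n+j_1,\dots,n+j_k\in\cN$.
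\end{lemma}
\begin{proof}
Let $\cM$ have upper density $\delta>0$, and let $h\geq1$. Among more than $1/\delta$ of the translates $\cM-ih$, two meet in a set of positive upper density. So $\cM\cap(\cM-j)$ has positive upper density for some $j\geq h$. Starting from $\cM_1=\cN$, choose $j_{k+1}$ in this way for $\cM_k$, and put $\cM_{k+1}=\cM_k\cap(\cM_k-j_{k+1})$.
\end{proof}

\paragraph{Nef classes}
In this paragraph $W$ is a complex projective variety of dimension $N\geq2$.

\begin{lemma}\label{lem:weights}
Let $A_1,\dots,A_k$ be nef and big classes on $W$. There are positive integers $m_1,\dots,m_k$ such that $L=\sum m_iA_i$ satisfies
\[
(m_iA_i)^2\cdot L^{N-2}\leq \frac{4}{k^2}\,L^N\qquad(i=1,\dots,k).
\]
\end{lemma}
\begin{proof}
First let the $m_i$ be positive real numbers with product $1$. Since $L^N\geq m_i^NA_i^N$, the function $L^N$ attains a minimum. There the numbers $m_iA_i\cdot L^{N-1}$ are all equal, hence equal to $L^N/k$. After approximating and rescaling we get positive integers with $m_iA_i\cdot L^{N-1}\leq 2L^N/k$. We conclude by the inequality $(a^2\cdot L^{N-2})L^N\leq(a\cdot L^{N-1})^2$ for nef $a$ \cite[\S1.6]{Laz}.
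\end{proof}

The Diskant inequality of Boucksom, Favre and Jonsson \cite{BFJ} is the following statement. Let $\alpha,\beta$ be nef and big classes on $W$, and let $s$ be the largest real number such that $\alpha-s\beta$ is pseudoeffective. Then
\begin{equation}\label{eq:diskant}
(\alpha^{N-1}\cdot\beta)^{\frac N{N-1}}-(\alpha^N)(\beta^N)^{\frac1{N-1}}
\ \geq\ \Big((\alpha^{N-1}\cdot\beta)^{\frac1{N-1}}-s\,(\beta^N)^{\frac1{N-1}}\Big)^N .
\end{equation}
Neither side changes if $W$ is replaced by a resolution of singularities.

\section{Lifting an orbit of curves to a cover}

We shall derive Theorem \ref{thm:criterion} from the following statement over $\C$.

\begin{proposition}\label{prop:lift}
Let $X$ and $f$ satisfy \textup{(P)} and \textup{(S)}. Let $\varphi:T\to X$ be a morphism from a smooth projective curve, and put $\varphi_n=f^n\circ\varphi$. Assume that $\varphi(T)$ has dense orbit and that $\deg\varphi_n^*A_X$ is unbounded, where $A_X$ is ample. Let $\pi:Y\to X$ be a cover of degree $d>1$. Then
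\[
\cN=\{n\geq0:\ \varphi_n\text{ factors through }\pi\}
\]
has density zero.
\end{proposition}

Here is the idea. Let $B$ be a component of the branch divisor that is not periodic, and let $R\subset Y$ be a ramified divisor above it. If a lift of $\varphi_n$ passes through $R$, then $\varphi_n$ is tangent to $B$. Tangency turns out to be a condition of codimension two on the variety swept out by the tangent directions of the curves. It therefore accounts for a negligible part of their intersections with $B$. So the lifts almost avoid $R$. On the other hand, they must meet $R$ in due proportion, because they also lift to many independent translates of the cover.

\subsection{The variety of tangent directions}

We may replace $f$ by $f^b$ and $\varphi$ by each of $\varphi_0,\dots,\varphi_{b-1}$ in turn, since this preserves the hypotheses.

Let $\PP(T_X)$ be the bundle of lines in the tangent bundle of $X$, and let $\cT$ be its tautological line bundle. The automorphism $f$ acts on both. The tangent directions of $\varphi_n$ define a morphism $\tau_n:T\to\PP(T_X)$, and $\tau_n=f^n\circ\tau_0$.

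Choose $b$ so that the closure of $\bigcup_n\tau_{bn}(T)$ is minimal. This closure is irreducible, since a further iterate fixes each of its components. Replace $f$ by $f^b$, and let $Z$ be an $f$-equivariant projective resolution of the closure. We obtain:
\begin{itemize}
\item a smooth projective variety $Z$ of dimension $N\geq2$, on which $f$ acts;
\item an equivariant surjection $p:Z\to X$ and an invariant line subbundle $\cT\subset p^*T_X$;
\item morphisms $\tau_n=f^n\circ\tau_0:T\to Z$ with dense union.
\end{itemize}
The differential of $\varphi_n$ is a map $T_T\to\tau_n^*\cT$, and its divisor of zeros does not depend on $n$.

Fix an ample class $A$ on $Z$ and put $d_n=\deg\tau_n^*A$. By Lemma \ref{lem:generic}, a proper closed subset of $Z$ contains $\tau_n(T)$ for only finitely many $n$. Hence, for large $n$, the map $\tau_n$ lifts to any given projective birational model of $Z$, and we keep its name. Any given effective divisor on such a model has nonnegative degree on $\tau_n$ for large $n$. It follows that $\deg\tau_n^*M=O(d_n)$ for every line bundle $M$, and that $\deg\tau_n^*M\asymp d_n$ if $M$ is big.

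The bundle $\cT^{-1}\otimes p^*A_X^{\otimes c}$ is big for large $c$, and $\deg\tau_n^*\cT$ is constant. Therefore
\begin{equation}\label{eq:samegrowth}
\deg\varphi_n^*A_X\asymp d_n .
\end{equation}

The Jordan form of $f_*$ on $N_1(Z)_\C$ gives
\begin{equation}\label{eq:jordan}
\tau_{n*}[T]=\gamma^nn^\ell\Big(\sum_i\zeta_i^n\theta_i+o(1)\Big).
\end{equation}
Here $\gamma>0$, $\ell\geq0$, the $\zeta_i$ are distinct numbers of modulus $1$, and the $\theta_i$ are nonzero eigenvectors with eigenvalues $\gamma\zeta_i$. The $\theta_i$ are linearly independent, and on effective classes the degree is comparable to a norm. So $d_n\asymp\gamma^nn^\ell$. As the degrees are unbounded, $d_n\to\infty$. We pass to a further iterate, which does not change $Z$, and assume that the $\zeta_i$ generate a torsion-free group.

The finite part of the Stein factorization of $p$ is an equivariant cover of $X$. Its branch locus is invariant, so this cover is trivial by (S). Thus the generic fibre of $p$ is geometrically integral. Let $X^\circ$ be the largest open set over which $p$ is smooth. It is invariant. Let $\Delta$ be the sum of the prime divisors of $Z$ that lie over $X\smallsetminus X^\circ$.

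By (S), there is a prime divisor $R\subset Y$ with ramification index $e\geq2$ whose image $B$ is not periodic. The divisor $B$ meets $X^\circ$, and the closure $E$ of $p^{-1}(B\cap X^\circ)$ is a prime divisor. The difference $p^*B-E$ is supported on $\Delta$. For $j\in\Z$ put $B_j=f^{-j}(B)$ and $E_j=f^{-j}(E)$.

Let $\cU$ be the group of those $u\in\C(X)^*$ for which the divisor of $u\circ p$ is supported on the $E_j$. The divisor of such a $u$ on $X$ is supported on the $B_j$. Since $X$ has no nontrivial \'etale covers, $\Pic X$ is finitely generated. The $B_j$ are distinct and $\Delta$ has finitely many components, so $\cU/\C^*$ has infinite rank.

\begin{lemma}\label{lem:transverse}
At a general point $z\in E$, the line $\cT_z\subset T_{X,p(z)}$ is not tangent to $B$.
\end{lemma}
\begin{proof}
Suppose that it is tangent. By equivariance, the same holds for every pair $E_j,B_j$.

For $u\in\cU$, the form $du/u$ restricts to a rational section of $\cT^{-1}$. Locally on $X$ this form is the sum of a regular form and a combination of the $ds_j/s_j$, where $s_j$ is a local equation of $B_j$. By our assumption, the section has no pole along any $E_j$. Its poles therefore lie on $\Delta$. Their orders are bounded by the largest multiplicity $c$ of a component of $\Delta$ in the divisors $p^*B_j$. This is finite, because $f$ permutes the components of $\Delta$. We obtain a linear map
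\[
(\cU/\C^*)\otimes\C\longrightarrow H^0\big(Z,\cT^{-1}(c\Delta)\big).
\]
Taking residues shows that the source embeds in the space of closed rational $1$-forms on $X$. So there is an infinite-dimensional space $\Omega$ of closed rational forms that vanish on $\cT$.

Choose $\omega_1,\dots,\omega_r\in\Omega$ linearly independent over $\C(X)$, with $r$ maximal. Choose $\omega_0\in\Omega$ outside their $\C$-span. Then $\omega_0=\sum g_i\omega_i$, where some $g_i\in\C(X)$ is not constant. Differentiation gives $\sum dg_i\wedge\omega_i=0$. Contracting with a nonzero rational section $v$ of $\cT$, we find $\sum dg_i(v)\,\omega_i=0$ in the generic fibre of $p^*\Omega^1_X$. Hence $dg_i(v)=0$ for all $i$.

So the field $\{g\in\C(X):dg(v)=0\}$ is larger than $\C$. It is stable under $f$, and by (P) it has transcendence degree $\dim X$. This forces $v=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:positive}
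Every subset of $\N$ of positive upper density has a subset of positive upper density on which $\deg\tau_n^*E\geq c\,d_n$, for some $c>0$.
\end{lemma}
\begin{proof}
The field generated by $\cU$ is stable under $f$. By (P), we can find $u_1,\dots,u_r\in\cU$ that define a generically finite rational map $X\dashrightarrow\PP^r$. The pullback of the hyperplane class is big on a model of $X$. On $Z$, the poles of the $u_i$ are bounded by a multiple of $\sum_{|j|\leq J}E_j$ for some $J$. By \eqref{eq:samegrowth}, we get
\[
\sum_{|j|\leq J}\deg\tau_{n+j}^*E\ \asymp\ d_n .
\]

Let $\mathbb T$ be the closure of the group generated by the tuple $(\zeta_i)$ in a power of the unit circle. It is a connected torus, because the $\zeta_i$ generate a torsion-free group. Put $P(z)=\sum_i(E\cdot\theta_i)z_i$. By \eqref{eq:jordan},
\[
\deg\tau_n^*E=\gamma^nn^\ell\big(P((\zeta_i^n)_i)+o(1)\big),
\]
so $P$ does not vanish identically on $\mathbb T$. Its zero set thus has measure zero, and the measure of $\{|P|\leq c\}$ tends to $0$ with $c$. The points $(\zeta_i^n)_i$ are equidistributed in $\mathbb T$, and $\deg\tau_n^*E\geq0$ for large $n$. The lemma follows.
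\end{proof}

\subsection{Two averaging lemmas}

For a nonzero ideal sheaf $I$ on $Z$ and large $n$, we write $\ord_t(\tau_n^*I)$ for the order at $t\in T$ of the inverse image ideal. We put $\deg\tau_n^*I=\sum_t\ord_t(\tau_n^*I)$.

\begin{lemma}\label{lem:codim2}
Let $I$ be an ideal sheaf on $Z$ whose zero set $\Sigma$ has codimension at least $2$, and let $0<\varepsilon<1$. Then $\deg\tau_n^*I\leq\varepsilon d_n$ for all $n$ outside a set of density zero.
\end{lemma}
\begin{proof}
Replacing $A$ by a multiple, we may assume that $A\otimes I$ is globally generated. Suppose that the set $\cM$ of exceptions has positive upper density. Fix integers $b>2N/\varepsilon$ and $k>4\cdot3^Nb^N$.

\emph{Step 1: translates in general position.}
Apply Lemma \ref{lem:recurrence} to $\cM$, and write $A_i$, $I_i$, $\Sigma_i$ for the pullbacks of $A$, $I$, $\Sigma$ by $f^{j_i}$, $1\leq i\leq k$. By Lemma \ref{lem:generic} we can take each $j_i$ so large that $\Sigma_i$ contains no non-negligible component of any intersection of earlier $\Sigma_l$'s. By induction, the non-negligible components of an intersection of $r$ of the $\Sigma_i$ have dimension at most $N-1-r$.

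Hence, for each set $\Lambda$ of $N$ indices, the ideal $I_\Lambda=\sum_{i\in\Lambda}I_i$ contains a power of the ideal of a proper invariant closed set. The pullback of this last ideal by $\tau_n$ does not depend on $n$. So $\deg\tau_n^*I_\Lambda=O(1)$.

At a point $t\in T$, all but at most $N-1$ of the numbers $\ord_t(\tau_n^*I_i)$ are bounded by $\sum_\Lambda\ord_t(\tau_n^*I_\Lambda)$. Take $m_i$ and $L=\sum m_iA_i$ as in Lemma \ref{lem:weights}. We obtain
\begin{equation}\label{eq:summax}
\sum_im_i\deg\tau_n^*I_i\ \leq\ N\sum_{t\in T}\max_i\,m_i\ord_t(\tau_n^*I_i)+O(1).
\end{equation}

\emph{Step 2: an auxiliary section.}
Let $F_i$ be the exceptional divisor of the blow-up of $I_i$. The classes $A_i-F_i$ and $L-m_iF_i$ are nef. Since $\Sigma_i$ has codimension at least $2$, we have $F_i\cdot L^{N-1}=0$.

Write $m_iF_i$ as the difference of the nef classes $m_iA_i$ and $m_i(A_i-F_i)$. As $F_i$ is effective and $L-m_iA_i$ is nef, we find for $2\leq r\leq N$
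\[
|(m_iF_i)^r\cdot L^{N-r}|\leq2^r(m_iA_i)^r\cdot L^{N-r}\leq2^r(m_iA_i)^2\cdot L^{N-2}\leq\frac{2^{r+2}}{k^2}L^N .
\]
Therefore $L^N-(L-m_iF_i)^N\leq4\cdot3^NL^N/k^2$. By asymptotic Riemann--Roch, the sections of $ML$ that lie in all the ideals $I_i^{Mm_i}$ form a subspace of codimension at most
\[
\frac{4\cdot3^N}{k}\cdot\frac{M^NL^N}{N!}+o(M^N).
\]
For a large multiple $M$ of $b$, this is less than $h^0(Z,\frac MbL)$, by the choice of $k$.

Fix such an $M$, and a section $s_0$ of $(M-\frac Mb)L$ that vanishes at no associated point of any $\cO_Z/I_i^{Mm_i}$. By the dimension count, there is a nonzero section $s$ of $\frac MbL$ such that $ss_0$ lies in every $I_i^{Mm_i}$. Then $s$ itself lies in all these ideals.

\emph{Step 3: conclusion.}
For large $n$ the section $\tau_n^*s$ is nonzero. Counting its zeros and using \eqref{eq:summax}, we get
\[
\sum_im_i\deg\tau_n^*I_i\leq\frac Nb\deg\tau_n^*L+O(1)\leq\frac\varepsilon2\deg\tau_n^*L+O(1).
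\]
For infinitely many $n$, all the $n+j_i$ lie in $\cM$, and then the left-hand side exceeds $\varepsilon\deg\tau_n^*L$. This is impossible, since $\deg\tau_n^*L\to\infty$.
\end{proof}

We now bring in the cover. Let $\widetilde Y\to Y$ be a resolution that is an isomorphism over the smooth locus. Since $p$ has geometrically integral generic fibre, $\C(Z)\otimes_{\C(X)}\C(Y)$ is a field. Let $Z'$ be a smooth projective model of it with morphisms to $Z$ and to $\widetilde Y$.

Where $\pi$ is \'etale, the line $\cT$ corresponds under $d\pi$ to a line in $T_{\widetilde Y}$. After blowing up $Z'$, we may assume that these lines extend to a subbundle $\cT'$ of the pullback of $T_{\widetilde Y}$. The differential of $\pi$ is then a nonzero map of line bundles $\cT'\to\cT$ on $Z'$. Let $G$ be its divisor of zeros.

Next we make $Z'\to Z$ finite. Its general fibres define a rational map from $Z$ to the Hilbert scheme of $d$ points of $Z'$. Let $\mu:Z_1\to Z$ resolve this map, with $Z_1$ smooth and projective, and let
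\[
\kappa:Z_1'\longrightarrow Z_1
\]
be the pullback of the universal family. Then $\kappa$ is finite and flat of degree $d$, the scheme $Z_1'$ is integral, and $Z_1'\to Z'$ is birational. Over the codimension one points of $Z$ nothing has changed. We denote the pullback of $G$ to $Z_1'$ again by $G$. Its norm $\Nm G=\kappa_*G$ is an effective divisor on $Z_1$.

For each large $n\in\cN$ choose a lift $T\to\widetilde Y$ of $\varphi_n$. Together with $\tau_n$, it defines $\tau_n':T\to Z_1'$ with $\kappa\circ\tau_n'=\tau_n$.

\begin{lemma}\label{lem:sheets}
Let $\varepsilon>0$. For all $n\in\cN$ outside a set of density zero,
\[
\deg\tau_n'^*G\ \geq\ \frac1d\deg\tau_n^*\Nm G-\varepsilon d_n .
\]
\end{lemma}
\begin{proof}
The $\Q$-line bundle $\rho_0=\frac1d\kappa^*\Nm G-G$ has trivial norm. As $\kappa$ is finite, there is an ample class $A_0$ on $Z_1$ such that both $\kappa^*A_0\pm\rho_0$ are ample. We have $\deg\tau_n^*A_0\asymp d_n$. So, if the lemma fails, there is a rational number $\eta>0$ such that
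\[
\cM=\{n\in\cN:\ \deg\tau_n'^*\rho_0>\eta\deg\tau_n^*A_0\}
\]
has positive upper density. Let $k$ be large in terms of $\eta$ and $N$.

\emph{Step 1: independent covers.}
Apply Lemma \ref{lem:recurrence} to $\cM$, and let $Y_i$ denote the cover $f^{-j_i}\circ\pi:Y\to X$, $1\leq i\leq k$. We take the $j_i$ so far apart that the branch divisors of any two of these covers have only periodic components in common.

Let $\Phi$ be the Galois closure over $\C(X)$ of the function fields of $Y_1,\dots,Y_{i-1}$. The field $\Phi\cap\C(Y_i)$ is ramified only over periodic divisors, so it equals $\C(X)$ by (S). Since $\Phi$ is Galois, it is linearly disjoint from $\C(Y_i)$. Hence the tensor product of all the $\C(Y_i)$ over $\C(X)$ is a field. It remains a field after tensoring with $\C(Z)$.

Let $W$ be a smooth projective model of $Z$ on which the birational maps $f^{j_i}$ become morphisms $\psi_i:W\to Z_1$. Let $W_i\to W$ be the base change of $\kappa$ by $\psi_i$, and put
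\[
W'=W_1\times_W\dots\times_WW_k .
\]
This scheme is finite and flat over $W$. Its generic fibre is the spectrum of the field just considered, so $W'$ is integral.

Let $A_i$ and $\rho_i$ be the pullbacks to $W'$ of $A_0$ and $\rho_0$ through the $i$-th factor. The $A_i$ are nef and big, and the $A_i\pm\rho_i$ are nef. Take $m_i$ as in Lemma \ref{lem:weights}, and put
\[
L=\sum_im_iA_i,\qquad\rho=\sum_im_i\rho_i .
\]

\emph{Step 2: the class $\rho$ is small.}
Let $1\leq r\leq N$, and consider an intersection number $\rho_{i_1}\cdots\rho_{i_r}\cdot L^{N-r}$. Suppose that $i_1$ differs from $i_2,\dots,i_r$. Then all factors other than $\rho_{i_1}$ come from the fibre product of the $W_i$ with $i\neq i_1$. The projection from $W'$ to that product is a base change of $\kappa$, so $\rho_{i_1}$ has trivial norm along it. By the projection formula, the intersection number vanishes.

In all cases its absolute value is at most $A_{i_1}\cdots A_{i_r}\cdot L^{N-r}$. Indeed, $\rho_i$ is half the difference and $A_i$ is half the sum of the nef classes $A_i\pm\rho_i$. Summing over the tuples in which $i_1$ is repeated, we get
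\begin{equation}\label{eq:small}
|\rho^r\cdot L^{N-r}|\ \leq\ (r-1)\sum_i(m_iA_i)^2\cdot L^{N-2}\ \leq\ \frac{4N}{k}L^N .
\end{equation}

The class $\alpha=L-\rho$ is nef. By \eqref{eq:small}, both $\alpha^N$ and $\alpha^{N-1}\cdot L$ equal $(1+O(1/k))L^N$, with constants depending only on $N$. In particular $\alpha$ is big. Apply \eqref{eq:diskant} with $\beta=L$. It shows that $\alpha-sL$ is pseudoeffective for some $s\geq1-O(k^{-1/N})$. For $k$ large we have $s>1-\eta$, and then
\[
\eta L-\rho=(\alpha-sL)+(s-1+\eta)L
\]
is big. A positive multiple of it is therefore the class of an effective divisor $\Theta$ on $W'$.

\emph{Step 3: conclusion.}
Take $n$ large with all $n+j_i\in\cM$. The map $\tau_n:T\to W$ satisfies $\psi_i\circ\tau_n=\tau_{n+j_i}$, so the lifts $\tau'_{n+j_i}$ define a morphism $T\to W'$. By the definition of $\cM$, the class $\eta L-\rho$ has negative degree on it. Its image thus lies in $\Theta$. Hence $\tau_n(T)$ lies in a fixed proper closed subset of $Z$ for infinitely many $n$, contrary to Lemma \ref{lem:generic}.
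\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

\begin{proof}[Proof of Proposition \ref{prop:lift}]
For large $n\in\cN$, the differential of $\varphi_n$ factors as
\[
T_T\longrightarrow\tau_n'^*\cT'\xrightarrow{\ d\pi\ }\tau_n^*\cT .
\]
Its divisor of zeros does not depend on $n$. Hence
\begin{equation}\label{eq:bounded}
\deg\tau_n'^*G=O(1)\qquad(n\in\cN).
\end{equation}

We claim that $G$ has a component lying over $E$. Choose analytic coordinates $x_1,x_2,\dots$ near a general point of $B$, and $y,x_2,\dots$ near a point of $R$ above it, so that $\pi$ is given by $x_1=y^e$. Near a general point of $E$, the map $p$ is smooth and $\cT$ has a generator $v=\sum v_i\,\partial/\partial x_i$. By Lemma \ref{lem:transverse}, $v_1$ is a unit there. The corresponding piece of $Z\times_XY$ is smooth and finite over $Z$, so it is a piece of $Z'$. On it, $\cT'$ is generated by
\[
v'=v_1\frac{\partial}{\partial y}+e\,y^{e-1}\sum_{i\geq2}v_i\frac{\partial}{\partial x_i},
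\qquad\text{and}\qquad d\pi(v')=e\,y^{e-1}v .
\]
As $e\geq2$, the divisor $G$ contains $\{y=0\}$. This proves the claim.

So $\Nm G$ contains the strict transform $\mu^*E-F$ of $E$, where $F$ is effective and $\mu$-exceptional. The ideal $I=\mu_*\cO_{Z_1}(-F)$ has a zero set of codimension at least $2$, and $\deg\tau_n^*F\leq\deg\tau_n^*I$. For large $n$ we thus have
\[
\deg\tau_n^*\Nm G\ \geq\ \deg\tau_n^*E-\deg\tau_n^*I .
\]

Suppose that $\cN$ has positive upper density. By Lemmas \ref{lem:positive} and \ref{lem:codim2}, there is $c>0$ such that the right-hand side is at least $c\,d_n$ on a subset of $\cN$ of positive upper density. By Lemma \ref{lem:sheets}, we then have $\deg\tau_n'^*G\geq c\,d_n/(2d)$ for infinitely many $n\in\cN$. Since $d_n\to\infty$, this contradicts \eqref{eq:bounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $X_0\subsetneq X$ be closed, and let $\pi_i:Y_i\to X$ be finitely many covers of degree greater than $1$. We must find a point of $X(K)$ outside $X_0$ and outside all the $\pi_i(Y_i(K))$.

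Let $T$ be the normalization of a very general complete intersection curve in $V_\C$, cut out by multiples of $H$. If $V$ is a curve, $T$ is the normalization of $V_\C$. The image of $T$ contains a point of $V$ that is generic over $\bar K$. By (ii) and Lemma \ref{lem:point}, the image of $T$ in $X$ has dense orbit. By (iii), the degrees of its iterates are unbounded.

By Proposition \ref{prop:lift} and Lemma \ref{lem:generic}, there is an $n$ such that $f^n\circ\varphi:T\to X$ factors through none of the $\pi_i$, and has image not contained in $X_0$. Form the fibre products $V\times_XY_i$ using $f^n\circ\varphi$. None of the finite morphisms $V\times_XY_i\to V$ has a rational section, since such a section would restrict to a lift of $T$.

The images of their $K$-points, together with the $K$-points of the preimage of $X_0$, therefore form a thin subset of $V(K)$. By (i) there is a point $v\in V(K)$ outside it, and $f^n(\varphi(v))$ is the point we need.
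\end{proof}

\section{Hyperk\"ahler manifolds with the Hilbert Property}

In this section $X$ is a projective hyperk\"ahler manifold of dimension $2m$. Thus $X_\C$ is simply connected, and its holomorphic $2$-forms are the multiples of a symplectic form $\sigma$. We denote by $q$ the Beauville--Bogomolov form, which has signature $(1,\rho-1)$ on $\NS(X_\C)_\R$, where $\rho$ is the Picard number. We use two consequences of the Fujiki relation \cite[Part III]{GHJ}. Up to positive constants,
\begin{equation}\label{eq:fujiki1}
\int_Xa\,b\,(\sigma\bar\sigma)^{m-1}=q(a,b)
\end{equation}
for real $(1,1)$-classes $a,b$, and, if $m=2$,
\begin{equation}\label{eq:fujiki2}
a_1a_2a_3a_4=q(a_1,a_2)q(a_3,a_4)+q(a_1,a_3)q(a_2,a_4)+q(a_1,a_4)q(a_2,a_3).
\end{equation}

Let $f$ be an automorphism of positive entropy; that is, $f^*$ has spectral radius $\lambda>1$ on $\NS(X_\C)_\R$. Fix a very ample class $A$. The limits
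\[
D_\pm=\lim_{j\to\infty}\lambda^{-j}(f^{\pm j})^*A
\]
are nonzero nef classes. They satisfy $f^*D_\pm=\lambda^{\pm1}D_\pm$, $q(D_\pm)=0$ and $q(D_+,D_-)>0$, and their orthogonal complement is negative definite. In particular, an integral curve class has finite orbit if and only if it has degree $0$ on both $D_+$ and $D_-$.

By a theorem of Lo Bianco \cite{LB}, an automorphism of positive entropy of a hyperk\"ahler manifold preserves no nontrivial rational fibration, and has only finitely many periodic prime divisors. This applies to all iterates of $f$, so $f$ satisfies (P).

\subsection{Subvarieties with dense orbit}

\begin{lemma}\label{lem:half}
Let $Z\subset X$ be a periodic subvariety. Suppose that $Z$ contains a subvariety $V$ of dimension $r$ with $D_+^r\cdot V>0$. Then $\dim Z\geq2r$. If equality holds, then $A^r\cdot D_-^r\cdot Z>0$.
\end{lemma}
\begin{proof}
We may assume that $Z$ is invariant. Put $s=\dim Z-r$. The variety $V$ is a component of a proper intersection of $Z$ with $s$ hypersurfaces. Hence there are $c,c'>0$ such that, for large $j$,
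\[
((f^j)^*A)^r\cdot A^s\cdot Z\ \geq\ c\,((f^j)^*A)^r\cdot V\ \geq\ c'\lambda^{jr}.
\]
By invariance, the left-hand side equals
\[
A^r\cdot((f^{-j})^*A)^s\cdot Z=\lambda^{js}\big(A^r\cdot D_-^s\cdot Z+o(1)\big).
\]
Both assertions follow.
\end{proof}

For the rest of this subsection, let $X$ be of $K3^{[m]}$-type. Its Picard number is at least $2$. By Charles, Mongardi and Pacienza \cite[\S1]{CMP}, it then contains an ample uniruled divisor. By specialization we may take this divisor to be defined over $\bar K$. One of its components $D$ satisfies $q(D,D_+)>0$. In particular $D$ is not periodic, so its orbit is dense.

Choose smooth projective varieties $P$ and $S$ over $\bar K$, with a generically finite surjection $\nu:P\to D$ and a morphism $g:P\to S$ whose general fibre is $\PP^1$. We write $C_t=\nu(g^{-1}(t))$. For general $t$ we have
\begin{equation}\label{eq:ruling}
D_+\cdot C_t>0 .
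\end{equation}
Indeed, $\nu^*\sigma$ is the pullback of a form on $S$, which has dimension $2m-2$. So $\int_P\nu^*(D_+(\sigma\bar\sigma)^{m-1})$ is a multiple of $D_+\cdot C_t$. This integral is positive by \eqref{eq:fujiki1}, and $D_+$ is nef.

A curve $C_t$ defined over a number field might lie in one of countably many periodic subvarieties. In dimension four we rule this out with the canonical heights introduced by Silverman \cite{Sil} for K3 surfaces (see \cite{LS} for hyperk\"ahler manifolds).

\begin{proposition}\label{prop:fourfold}
Suppose that $m=2$ and that $K$ is a number field. Then there is $t\in S(\bar K)$ such that $C_t$ is a rational curve that satisfies \eqref{eq:ruling} and has dense orbit.
\end{proposition}
\begin{proof}
On $X_{\bar K}$, linear and numerical equivalence coincide. Tate's limit process thus gives Weil heights $h_\pm$ on $X(\bar K)$, attached to $D_\pm$, with $h_\pm\circ f=\lambda^{\pm1}h_\pm$.

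\emph{Step 1: a curve with few small points.}
Let $H$ be very ample on the surface $S$, and put $M=\nu^*D_+$. By \eqref{eq:ruling} we have $M\cdot(g^*H)^2>0$, so the nef class $M+g^*H$ is big. By \eqref{eq:fujiki2},
\[
M^3=0\qquad\text{and}\qquad M^2\cdot\nu^*D_->0 .
\]
A large multiple of $M+g^*H$ exceeds $\nu^*D_-$ by a big class. Therefore
\[
M^2\cdot g^*H=M^2\cdot(M+g^*H)>0.
\]

Let $S_1\in|H|$ be a general curve and let $P_1=g^{-1}(S_1)$. Then $M$ is big on the surface $P_1$, and so is $M-\varepsilon g^*H$ for small $\varepsilon>0$. Hence
\[
h_+(\nu(z))\geq\varepsilon h_H(g(z))-O(1)
\]
for all $z\in P_1(\bar K)$ outside a proper closed subset. Choose $t\in S_1(\bar K)$ of sufficiently large height, and put $C=C_t$. Then $C$ is a rational curve that satisfies \eqref{eq:ruling}, and it lies in none of the finitely many periodic divisors. Moreover, there is a finite set $\Phi\subset C(\bar K)$ such that
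\begin{equation}\label{eq:large}
h_+\geq1\quad\text{on }C(\bar K)\smallsetminus\Phi .
\end{equation}

\emph{Step 2: the orbit of $C$ is dense.}
Let $Z$ be a component of the closure of the orbit that contains $C$. It is periodic. By Lemma \ref{lem:half} we have $\dim Z\geq2$, and by the choice of $C$ we have $\dim Z\neq3$. Suppose that $\dim Z=2$. Replacing $f$ by an iterate, we may assume that $Z$ is invariant.

Let $C'\subset Z$ be an irreducible hyperplane section that avoids the orbits of the periodic points of $\Phi$. Then $D_-\cdot C'>0$, by Lemma \ref{lem:half}. Since also $D_+\cdot C>0$, there are $a,b>0$ such that
\[
h_-\leq ah_++b\quad\text{on }C(\bar K),\qquad h_+\leq ah_-+b\quad\text{on }C'(\bar K).
\]
Every curve in $Z$ meets $C'$. So for each $j\geq0$ there is $x_j\in C(\bar K)$ with $f^j(x_j)\in C'$. We find
\[
\lambda^jh_+(x_j)=h_+(f^j(x_j))\leq a\lambda^{-j}h_-(x_j)+b\leq a^2\lambda^{-j}h_+(x_j)+ab+b .
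\]
Thus $h_+(x_j)<1$ for large $j$, and $x_j\in\Phi$ by \eqref{eq:large}.

Hence some $x\in\Phi$ satisfies $f^j(x)\in C'$ for infinitely many $j$. These points of $C'$ are defined over one number field, and their heights $h_-(f^j(x))=\lambda^{-j}h_-(x)$ are bounded. As $D_-$ is ample on $C'$, Northcott's theorem shows that two of them coincide. So $x$ is periodic, contrary to the choice of $C'$. We conclude that $Z=X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hk}}

\begin{proof}[Proof of Theorem \ref{thm:hk}]
In each case we find a morphism $\varphi:V\to X$ from a projective space, such that $\varphi(V)$ has dense orbit and $\varphi^*D_+$ has positive degree. We enlarge $K$ so that $f$ and $\varphi$ are defined over it. Condition (i) of Theorem \ref{thm:criterion} then holds by Hilbert's Irreducibility Theorem. Condition (iii) holds because the degrees grow like $\lambda^n$.

(a) Take for $\varphi$ the normalization of the curve given by Proposition \ref{prop:fourfold}.

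(b) Take for $\varphi$ the inclusion of $\PP^m$. Its line class has infinite orbit, so it has positive degree on $D_+$ or on $D_-$. After replacing $f$ by $f^{-1}$ if necessary, we have $D_+^m\cdot\PP^m>0$. By Lemma \ref{lem:half}, the orbit of $\PP^m$ is dense.

(c) Choose $t\in S(\C)$ generic over $\bar K$, and take for $\varphi$ the normalization of $C_t$. It is defined over a finitely generated extension of $K$, and it satisfies \eqref{eq:ruling}. The curve $C_t$ contains a point of $D$ that is generic over $\bar K$. Since $D$ has dense orbit, so does $C_t$, by Lemma \ref{lem:point}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rho2}]
Only finitely many automorphisms fix an ample class. So the automorphism group has infinite image in the orthogonal group of $\NS(X_{\bar K})$, a lattice of signature $(1,1)$. Hence some automorphism $f$ acts on this lattice with eigenvalues $\lambda^{\pm1}$, where $\lambda>1$. No nonzero divisor class is fixed by an iterate of $f$, so $f$ has no periodic divisors. Now apply Theorem \ref{thm:hk}(a).
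\end{proof}

\begin{remark}
Let $X$ be the Hilbert scheme of $m\geq2$ points on a K3 surface whose smooth rational curves span its N\'eron--Severi group over $\Q$. Then the hypothesis of Theorem \ref{thm:hk}(b) on $\PP^m$ holds for every $f$ of positive entropy. Indeed, each smooth rational curve $\Gamma$ gives a subvariety $\Gamma^{[m]}\cong\PP^m$ of $X$. The line classes of these subvarieties span a space of dimension at least $\rho-1$, whereas the classes with finite orbit span a space of dimension at most $\rho-2$.
\end{remark}

\end{document}
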